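# All of Space from the Entanglement in One Small Region?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-point correlator of a quantum field is known to encode the metric. A correlator, however, changes when the field is locally rescaled, whereas entanglement does not. We therefore return to Kempf's question of whether entanglement alone encodes curvature. For the ground state of a free scalar field on any closed manifold of dimension at least two, we prove that it does. The mutual information between subregions of one arbitrarily small open set determines the entire manifold, its metric and the potential, up to one overall unit of length. No genericity, no coordinates, and no vector or tensor fields are needed.

## I. Introduction

Kempf [1] proposed that curvature might be expressed entirely through the spatial entanglement of the vacuum, and so be encoded in a quantum computer. He passed from entanglement to correlators and from correlators to spectra. He then argued that the spectra of scalar, vector and tensor waves together should determine small changes of shape. The proposal remained a conjecture. The route through spectra cannot work for every manifold, since there are non-isometric manifolds, and even continuous families of them, on which all natural Laplacians are isospectral [2].

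Later work has kept the correlator itself. Its short-distance behavior yields the local metric [3], and interaction vertices can supply the position basis that a spectrum lacks [4]. The strongest global results come from inverse problems. Feizmohammadi, Ghosh, Krupchyk and Uhlmann [5] showed that a negative fractional power of the Laplacian, known on an open set, determines a closed manifold; for extensions see [6]. The equal-time vacuum correlator is an operator of this type. The recent uniqueness theorems for the anisotropic Calderón problem [7] are related, but concern boundary data of compact manifolds.

These results use the correlator with a given normalization. Entanglement cannot see that normalization, because $\hat\phi\to a(x)\hat\phi$, $\hat\pi\to a(x)^{-1}\hat\pi$ is a local canonical transformation. The unknown function $a$ has the same effect at short distances as an unknown conformal factor in the metric. Reconstructions that start from entanglement itself have, to our knowledge, been approximate or have assumed holography [8]. Here we will remove this ambiguity.

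Let $(M,g)$ be a smooth closed connected manifold of dimension $n\ge2$, and put $\nu=(n-1)/2$. Let $V$ be a smooth real function for which $L=-\Delta+V$ is strictly positive, and put $A=L^{1/2}$. The ground state of the field equation $\partial_t^2\hat\phi+L\hat\phi=0$ is the Gaussian state with covariances $\frac12A^{-1}$ for $\hat\phi$ and $\frac12A$ for $\hat\pi$.

Given open sets $O_1,O_2$ with disjoint closures, choose finite-dimensional spaces of real test functions in each. Smearing $\hat\phi$ and $\hat\pi$ with them gives two finite collections of oscillators, with entanglement entropies $S_1,S_2$ and joint entropy $S_{12}$. The mutual information is
$$I(O_1:O_2)=\sup\,(S_1+S_2-S_{12}),$$
where the supremum is over all such choices. This is Araki's relative entropy between the vacuum and the product of its restrictions [9], so it is invariant under local unitary transformations.

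**Theorem 1.** *Let $(M,g,V)$ and $(M',g',V')$ be as above. Let $F:U\to U'$ be a homeomorphism between nonempty connected open subsets of $M$ and $M'$. Suppose that*
$$I'(FO_1:FO_2)=I(O_1:O_2)$$
*for all open $O_1,O_2$ with disjoint compact closures in $U$. Then there are a constant $c>0$ and a diffeomorphism $\Phi:M\to M'$ with*
$$\Phi^*g'=c^2g,\qquad V'\circ\Phi=c^{-2}V .$$
*One can choose $\Phi$ to extend $F$, unless $M$ is a round sphere of some radius $r$ and $V=\nu^2/r^2$. In that case $F$ extends to a conformal diffeomorphism $M\to M'$. Conversely, all these maps preserve mutual information.*

We will first calculate the mutual information of two small regions. It gives the correlator up to an unknown local weight. We will then find that a nonconstant weight forces a hidden conformal symmetry, which only the round sphere can support.

## II. What do two small regions of the vacuum know about each other?

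Let $G(x,y)$ be the kernel of $A^{-1}$. It is positive, being an integral of heat kernels. The operator $A$ is a classical pseudodifferential operator with principal symbol $|\xi|$ [10]. Hence $G$ is smooth off the diagonal and, as $d=d(x,y)\to0$,
$$G=\gamma_nd^{1-n}(1+o(1)),\qquad \nabla_x\log G=(1-n)\frac{\nabla_xd}{d}+o(1/d).\tag{1}$$

In flat space, replica and perturbative calculations give a mutual information proportional to $G^2$ for distant regions [11]. We need a proof of this law on a curved manifold.

**Theorem 2.** *Let $x\ne y$, and let $E_1\subset T_xM$ and $E_2\subset T_yM$ be open ellipsoids centered at the origin. For $O_1=\exp_x(\varepsilon E_1)$ and $O_2=\exp_y(\varepsilon E_2)$,*
$$I(O_1:O_2)=\varepsilon^{2n-2}\big(a(E_1,E_2)\,G(x,y)^2+o(1)\big).\tag{2}$$
*The coefficient $a\in(0,\infty)$ depends only on the two Euclidean shapes. It is monotone under inclusion, and $a(r_1E_1,r_2E_2)=(r_1r_2)^{n-1}a(E_1,E_2)$.*

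The last two properties imply that $a$ is continuous. Since $I$ is also monotone, (2) extends to regions that lie between the $(1-o(1))\varepsilon$ and $(1+o(1))\varepsilon$ dilates of the ellipsoids.

**An integral formula.** For complex test functions $f,h$ and $0\le\theta\le1$, define
$$Q_\theta(f,h)=\langle f,A^{-1}f\rangle+\langle h,Ah\rangle+2\theta\,\mathrm{Im}\langle f,h\rangle .$$
Write $s=1-\theta$. Then
$$Q_1=\|A^{-1/2}f-iA^{1/2}h\|^2,\qquad Q_\theta=\theta Q_1+sQ_0,\qquad sQ_0\le Q_\theta\le2Q_0 .$$
For $k$ oscillators with symplectic eigenvalues $n_i\ge1$, we have $\det Q_\theta=\prod(n_i^2-\theta^2)$ in a canonical basis. The usual Gaussian entropy formula therefore reads
$$S=k\log(e/2)+\tfrac12\int_0^1\log\det Q_\theta\,d\theta,$$
as noted in [12].

For $\theta<1$, complete the test data on each $O_j$ in the norm $Q_\theta^{1/2}$. Let $T_\theta$ be the contraction between these two spaces that represents the cross term
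$$\langle f_1,A^{-1}f_2\rangle+\langle h_1,Ah_2\rangle .$$
Its singular values $\sigma_j(T_\theta)$ dominate those of its finite compressions. The block determinant formula and monotone convergence give
$$I(O_1:O_2)=\tfrac12\int_0^1I_\theta\,d\theta,\qquad I_\theta=-\sum_j\log\big(1-\sigma_j(T_\theta)^2\big).\tag{3}$$

In particular $I\ge\|T_0\|^2/8$. Let us test $T_0$ on the indicator functions of the two sets. The Sobolev embedding $L^{2n/(n+1)}\subset H^{-1/2}$ then gives, for arbitrary $O_1,O_2$ and a constant $c_0>0$ depending only on $(M,g,V)$,
$$I(O_1:O_2)\ge c_0\Big(\inf_{O_1\times O_2}G\Big)^2\big(\mathrm{vol}\,O_1\,\mathrm{vol}\,O_2\big)^{(n-1)/n}.\tag{4}$$

**The limit at fixed $\theta<1$.** We now take the regions of Theorem 2. For a pair $u=(u_0,u_1)$ of smooth functions, define
$$|u|_\theta=\sup\Big\{\Big|\int(u_0f+u_1h)\Big|:\ f,h\in C_c^\infty(O_1),\ Q_\theta(f,h)\le1\Big\},$$
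and likewise on $O_2$. Cut $u$ off at scale $\varepsilon$. The bound $\|\cdot\|_{H^{1/2}}^2\le C\|\cdot\|_{L^2}\|\cdot\|_{H^1}$ for $u_0$ and the above embedding for $u_1$ give
$$s^{1/2}|u|_\theta\le|u|_0\le C\varepsilon^{\nu}\sup_{B(x,C\varepsilon)}\big(|u_0|+\varepsilon|\nabla u_0|+\varepsilon|u_1|\big).\tag{5}$$

The kernels of $A^{-1}$ and $A$ are smooth near $(x,y)$. After a fixed cutoff, we expand them in double Fourier series with rapidly decreasing coefficients. This writes $T_\theta$ as a sum of rank-one operators. By (5), up to a Hilbert–Schmidt error $O(\varepsilon^n/s)$, we may discard the kernel of $A$ and replace $G$ by the constant $G(x,y)$. What remains has rank one, and its norm is $G(x,y)$ times the product of the two numbers $|(1,0)|_\theta$.

Let $Q_\theta^{\rm flat}$ be the form on $\mathbb R^n$ with $A$ replaced by $|D|$. In normal coordinates at $x$,
$$|Q_\theta-Q_\theta^{\rm flat}|\le o(1)\,Q_0^{\rm flat}\quad\text{on data supported in }O_1 .$$
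Indeed, the principal symbols and volume densities agree at $x$. For any $\eta>0$ and small $\varepsilon$, the difference is therefore at most
$$\eta\, Q_0^{\rm flat}+C_\eta\big(\|f\|_{H^{-1}}^2+\|h\|_{L^2}^2\big).$$
The last two norms are $o(1)$ times $\|f\|_{H^{-1/2}}$ and $\|h\|_{H^{1/2}}$, uniformly as the supports shrink. This follows from Rellich's theorem, since no nonzero element of $H^{\pm1/2}$ is supported at a point.

Now define
$$\mathrm{cap}_\theta(E)=\sup_{f,h\in C_c^\infty(E)}\frac{|\int f|^2}{Q_\theta^{\rm flat}(f,h)} .$$
It is positive and monotone in $E$, and scaling gives $\mathrm{cap}_\theta(rE)=r^{n-1}\mathrm{cap}_\theta(E)$. We have shown that
$$\varepsilon^{2-2n}I_\theta\longrightarrow G(x,y)^2\,\mathrm{cap}_\theta(E_1)\,\mathrm{cap}_\theta(E_2).\tag{6}$$

**Control near $\theta=1$.** The bound (5) is too singular to integrate (6). With $k=4n$, we claim that
$$|u|_\theta^2\le C\varepsilon^{n-1}s^{-1/8}\|u\|_{C^k}^2\qquad(\varepsilon^{4n}\le s\le1).\tag{7}$$
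For $s\ge1/2$ this follows from (5). For $s<1/2$ and any smooth $\psi$, we have
$$\int\big(\psi f-i(A\psi)h\big)=\int(A^{1/2}\psi)(A^{-1/2}f-iA^{1/2}h).$$
Since $Q_\theta\ge Q_1/2$, it follows that
$$|u|_\theta\le\sqrt2\,\|A^{1/2}\psi\|+s^{-1/2}\,\big|u-(\psi,-iA\psi)\big|_0 .\tag{8}$$

We choose $\psi$ by matching Taylor coefficients, an idea also used in [13]. For $\Psi\in C_c^\infty(\mathbb R^n)$, the Taylor polynomials of degree $k-1$ at $0$ of $\Psi$ and of $|D|\Psi$ can be prescribed independently. Otherwise there would be polynomials $p_1,p_2$, not both zero, with $p_1(\xi)+|\xi|p_2(\xi)=0$. Fix a finite-dimensional space of functions $\Psi$ on which this Taylor map is onto.

In normal coordinates put $\psi(\rho z)=\Psi(z)$. Rescaling the symbol of $A$ shows that $\rho(A\psi)(\rho z)\to|D|\Psi(z)$ locally in $C^\infty$ as $\rho\to0$. For small $\rho$ we can therefore choose $\Psi$, of size $O(\|u\|_{C^k})$, such that $(\psi,-iA\psi)$ and $u$ agree through order $k-1$ at $x$. By Taylor's theorem and (5), the square of the right side of (8) is then at most
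$$C\big(\rho^{n-1}+s^{-1}\varepsilon^{n-1}(\varepsilon/\rho)^{2k}\big)\|u\|_{C^k}^2 .$$
The choice $\rho=\varepsilon s^{-1/(8n)}\le\varepsilon^{1/2}$ proves (7). Applying (7) to the Fourier expansion gives
$$\|T_\theta\|_{HS}^2\le C\varepsilon^{2n-2}s^{-1/4}\qquad(s\ge\varepsilon^{4n}).$$

For smaller $s$, a cruder bound suffices. The singular values of $T_0$ decay faster than any power, uniformly in $\varepsilon$. Also $\sigma_j(T_\theta)\le\min(1,\sigma_j(T_0)/s)$. Hence
$$\|T_\theta\|_{HS}^2\le s^{-1/2}\sum_j\sigma_j(T_0)^{1/2}\le Cs^{-1/2}.$$

Finally, $\|T_0\|\le1/2$ for small $\varepsilon$. For data $k_j$ supported in $O_j$ we then have
$$Q_\theta(k_1+k_2)\ge sQ_0(k_1+k_2)\ge\tfrac s4\big(Q_\theta(k_1)+Q_\theta(k_2)\big).$$
Thus $\|T_\theta\|\le1-s/4$, and so $I_\theta\le(1+\log(4/s))\|T_\theta\|_{HS}^2$.

The range $s<\varepsilon^{4n}$ therefore contributes $O(\varepsilon^{2n}|\log\varepsilon|)$ to (3). On the remaining range, dominated convergence applies to (6). This proves Theorem 2, with
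$$a(E_1,E_2)=\tfrac12\int_0^1\mathrm{cap}_\theta(E_1)\,\mathrm{cap}_\theta(E_2)\,d\theta.\qquad\square$$

## III. Can one recover the correlator from the entanglement?

Let $F$ be as in Theorem 1. The dimensions agree by invariance of domain. We will show that $F$ is smooth and that, for a smooth function $w>0$ on $U$,
$$F^*g'=w^{-2}g,\qquad G'(Fx,Fy)=w(x)^\nu\,G(x,y)\,w(y)^\nu .\tag{9}$$
The measure-theoretic facts used in this section can be found in [14].

First let $\mu(O)=\mathrm{vol}'(FO)$. Apply (2) to two balls in $M$, and (4) to their images. This gives
$$G'(Fx,Fy)^2\,\limsup_{\varepsilon\to0}\left(\frac{\mu(B(x,\varepsilon))\,\mu(B(y,\varepsilon))}{\varepsilon^{2n}}\right)^{(n-1)/n}\le C\,G(x,y)^2.\tag{10}$$
At $\mu$-almost every $y$, the lower density $\liminf\varepsilon^{-n}\mu(B(y,\varepsilon))$ is positive. Using two such points $y$ in (10), we see that the upper density of $\mu$ is locally bounded on $U$. Hence $\mu\le C\,\mathrm{vol}$ locally. The same argument for $F^{-1}$ gives $\mathrm{vol}\le C\mu$.

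Now (10) and its counterpart for $F^{-1}$ show that $G'(Fx,Fy)$ and $G(x,y)$ are locally comparable. By (1), $F$ is locally bi-Lipschitz, so it has an invertible differential almost everywhere. At such a point $x$, the image of a small ball is asymptotic to a dilate of the ellipsoid $E_x=dF_x(B)$, where $B$ is the unit ball. For any two such points, Theorem 2 gives
$$a(B,B)\,G(x,y)^2=a(E_x,E_y)\,G'(Fx,Fy)^2.\tag{11}$$

Almost every $x$ is a point of approximate continuity of $dF$. Given a unit vector $v$ at such a point, we can let $y\to x$ with limiting direction $v$ and with $dF_y\to dF_x$. Then (1) and (11) give
$$|dF_xv|^{2n-2}=a(E_x,E_x)/a(B,B).$$
The right side is independent of $v$, so $E_x$ is a ball. Call its radius $1/w(x)$. The scaling of $a$ turns (11) into the second equation of (9), almost everywhere. By fixing $y$, we see that $w$ agrees almost everywhere with a continuous positive function. That equation therefore holds everywhere.

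To prove smoothness near a point $x_0$, fix $y_0\ne x_0$. Choose $y_1,\dots,y_n$ whose images lie very close to $Fx_0$ in $n$ orthogonal directions. By (1), the functions $G'(\cdot,Fy_i)/G'(\cdot,Fy_0)$ form a chart near $Fx_0$. Their pullbacks are constant multiples of the smooth functions $G(\cdot,y_i)/G(\cdot,y_0)$. Thus $F$ is smooth, and (9) follows.

## IV. Revisiting the conformal factor

Let us identify $U'$ with $U$, and identify their $L^2$ spaces by multiplication with $w^{n/2}$. Then (9) says that
$$A'^{-1}=w^{-1/2}A^{-1}w^{-1/2}\tag{12}$$
when both sides are applied to functions supported in $U$ and the results are restricted to $U$.

Write $H_\lambda$ for the $\lambda$-eigenspace of $A$ and $P_\lambda$ for its projector. Both are zero if $\lambda$ is not an eigenvalue. We put $u_f(\tau)=e^{-\tau A}A^{-1}f$, which solves the elliptic equation $(\partial_\tau^2-L)u=0$. We will use three standard facts, in which $O$ is any nonempty connected open set.

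**(a)** A solution of $(\partial_\tau^2-L)u=0$ on $[0,\infty)\times O$ with zero Cauchy data at $\tau=0$ vanishes [15]. Likewise, linearly independent eigenfunctions of $L$ remain independent on $O$. Consequently $f\mapsto(P_\lambda f)_\lambda$ maps $C_c^\infty(O)$ onto any finite sum of eigenspaces.

**(b)** A function $v\in L^2(M)$ vanishes on $B(x,r+t_0)$ if and only if $\cos(tA)v$ vanishes on $B(x,r)$ for $|t|<t_0$. This combines finite propagation speed with Tataru's unique continuation theorem [16].

**(c)** The functions $d_x=d(x,\cdot)$, for $x\in O$, separate points, and so generate the algebra $C(M)$. To see this, suppose they agree at $p$ and $p'$, where we may assume $p\notin O$. Take a minimizing geodesic from $p$ to $x_0\in O$, and a point $x_1\in O\setminus\{x_0\}$ on it. A shortest path from $p'$ to $x_1$, continued along this geodesic to $x_0$, is minimizing and hence has no corner. Thus $p'=p$.

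### A constant weight

This case is essentially known [5,6]. We include the argument, a version of the boundary control method [17], because we will need it again.

Rescale $(g,V)$ so that $w=1$. By (12), $A$ and $A'$ differ on $U$ by a smoothing operator, so $L=L'$ there. For $f\in C_c^\infty(U)$, the functions $u_f$ and $u_f'$ have the same Cauchy data on $U$. By (a) they agree on $[0,\infty)\times U$. Comparing decay rates gives $P_\lambda f=P'_\lambda f$ on $U$.

Since $\|P_\lambda f\|^2=\langle f,P_\lambda f\rangle$, the rule $JP_\lambda f=P'_\lambda f$ defines a unitary $J:L^2(M)\to L^2(M')$. It satisfies $JA=A'J$, and $Jv=v$ on $U$ for every $v$.

By (b), for every $x\in U$ and $R>0$, the function $v$ vanishes on $B(x,R)$ exactly when $Jv$ vanishes on $B'(x,R)$. Hence $Jd_xJ^{-1}=d'_x$ as multiplication operators. By (c), there is a homeomorphism $\Phi:M\to M'$ with $JfJ^{-1}=f\circ\Phi^{-1}$ for all continuous $f$. It is the identity on $U$.

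The unitary $J$ maps $C^\infty(M)$ onto $C^\infty(M')$, and it maps the positive ground state of $L$ to that of $L'$. So $\Phi$ is a diffeomorphism, and $Jv$ is a fixed smooth positive function times $v\circ\Phi^{-1}$. The principal symbols in $JL=L'J$ show that $\Phi$ is an isometry. Unitarity then makes the positive function equal to $1$, and so $V'\circ\Phi=V$.

### A nonconstant weight produces a symmetry

Suppose now that $w$ is not constant. Let $\equiv$ denote equality on $U$ modulo smoothing operators. From (12) we get $A'\equiv w^{1/2}Aw^{1/2}$. Thus $AwA\equiv\Lambda$, where $\Lambda=w^{-1/2}L'w^{-1/2}$ is a symmetric differential operator. Therefore
$$[A,[A,w]]\equiv Lw+wL-2\Lambda=:q .$$
The left side has order zero and the right side is a differential operator, so $q$ is a function. The principal symbol of the left side is $-\mathrm{Hess}\,w(\xi,\xi)/|\xi|^2$. Hence
$$\mathrm{Hess}\,w=-q\,g.\tag{13}$$

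Write $\mathrm{ad}=[A,\cdot\,]$. Since $L=A^2$, any operator $X$ satisfies
$$[L,[L,X]]=2L\,\mathrm{ad}^2X+2(\mathrm{ad}^2X)L-\mathrm{ad}^4X.\tag{14}$$
Taking $X=w$ shows that $\mathrm{ad}^2q$ is also a differential operator of order zero, modulo smoothing operators. Thus $\mathrm{ad}^2q\equiv q_2$ for a function $q_2$, and $\mathrm{Hess}\,q=-q_2g$.

Equation (13) gives $d|\nabla w|^2=-2q\,dw$, so $dq\wedge dw=0$. On a small ball $U_0\subset U$ where $dw\neq0$, we can write $q=f(w)$. Then
$$\mathrm{Hess}\,q=-f'(w)q\,g+f''(w)\,dw\otimes dw .$$
This is a multiple of $g$ and $n\ge2$, so $f''=0$. There are therefore constants $\kappa,b,\kappa'$ such that, on $U_0$,
$$q=\kappa w-b,\qquad q_2=\kappa q,\qquad|\nabla w|^2=2bw-\kappa w^2-\kappa'.\tag{15}$$

Define $Y=\nabla w\cdot\nabla-\nu q$. Equations (13)–(15) give the exact identities of differential operators
$$[L,w]=q-2Y,\qquad\Lambda=wL-Y,\qquad[L,Y]=\kappa Y-2qL.\tag{16}$$
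Let $\alpha(\tau)$ solve $\ddot\alpha=1+\kappa\alpha$ with $\alpha(0)=\dot\alpha(0)=0$, and define
$$K=(w+\alpha q)\,\partial_\tau-\dot\alpha\,Y .$$
Using (16), one finds
$$[\partial_\tau^2-L,K]=2\dot\alpha\,q\,(\partial_\tau^2-L).$$
So $K$ maps solutions over $U_0$ to solutions. On Cauchy data at $\tau=0$ it acts by
$$(u,\partial_\tau u)\mapsto(w\,\partial_\tau u,\ \Lambda u).$$

So far we have used only the singularities in (12). Its exact content enters through $L'A'^{-1}=A'^{-1}L'$, which gives
$$w\Lambda A^{-1}f=A^{-1}\Lambda wf\quad\text{on }U_0,\qquad f\in C_c^\infty(U_0).$$
This says that $K^2u_f$ and $u_{\Lambda wf}$ have the same Cauchy data. By (a),
$$\sum_\lambda\lambda^{-1}K^2\big(e^{-\lambda\tau}P_\lambda f\big)=\sum_\lambda\lambda^{-1}e^{-\lambda\tau}P_\lambda\Lambda wf\quad\text{on }[0,\infty)\times U_0.\tag{17}$$
Both series converge with all derivatives. Their terms can be compared successively, in order of decay rate, as $\tau\to\infty$.

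Suppose that $\kappa\le0$. The coefficients of $K$ are then polynomials or trigonometric polynomials in $\tau$, so (17) holds for each $\lambda$ separately. For every $\varphi\in H_\lambda$, it follows that $K^2(e^{-\lambda\tau}\varphi)$ is $e^{-\lambda\tau}$ times a function on $U_0$. Its Cauchy data are $(w\Lambda\varphi,-\lambda\Lambda w\varphi)$, so $[w,\Lambda]\varphi=0$. Eigenfunctions span a dense subspace of $C^\infty(M)$, and hence $[w,\Lambda]=0$ on $U_0$. But this operator has the nonzero leading part $2w\nabla w\cdot\nabla$. Thus $\kappa>0$.

Exchanging $M$ and $M'$ replaces $w$ by $1/w$. The conformal change formula for the Hessian and (15) give
$$\mathrm{Hess}'(1/w)=(b-\kappa'/w)\,g' .$$
The same argument therefore gives $\kappa'>0$. The last equation of (15) now implies $b>0$.

### The symmetry acts on the eigenspaces

Rescale $(g,V)$ so that $\kappa=1$. Then $\alpha=\cosh\tau-1$ and $|\nabla q|^2=\beta^2-q^2$, where $\beta^2=b^2-\kappa'>0$. Put
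$$R_\lambda^\pm=\tfrac12(\pm Y-\lambda q).$$
Direct calculation, with $[Y,q]=\beta^2-q^2$, gives
$$K(e^{-\lambda\tau}\varphi)=e^{-\lambda\tau}\big(-b\lambda+e^{-\tau}R_\lambda^++e^\tau R_\lambda^-\big)\varphi,$$
$$R^-_{\lambda+1}R^+_\lambda-R^+_{\lambda-1}R^-_\lambda=\lambda\beta^2/2.\tag{18}$$
Consequently
$$K^2(e^{-\lambda\tau}\varphi)=\sum_{j=-2}^2e^{-(\lambda+j)\tau}S^j_\lambda\varphi,$$
where
$$S_\lambda^{\pm1}=-b(2\lambda\pm1)R_\lambda^\pm,\qquad S_\lambda^{-2}=R^-_{\lambda-1}R^-_\lambda,\qquad\sum_jS^j_\lambda\varphi=w\Lambda\varphi .$$

The coefficient of $e^{-\mu\tau}$ in (17) reads
$$\sum_j(\mu-j)^{-1}S^j_{\mu-j}P_{\mu-j}f=\mu^{-1}P_\mu\Lambda wf,\tag{19}$$
where terms with a zero projector are omitted. By (a), the components $P_{\mu-j}f$ can be chosen independently. So $S^j_\lambda\varphi$ is the restriction of a unique element of $H_{\lambda+j}$, and we may regard $S^j_\lambda$ as a map $H_\lambda\to H_{\lambda+j}$. As $b\ne0$, we obtain maps $R_\lambda^\pm:H_\lambda\to H_{\lambda\pm1}$, with the possible exception of $R^-_{1/2}$.

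Let us pair (19) with $\psi\in H_\mu$. The right side becomes
$$\mu^{-1}\langle f,w\Lambda\psi\rangle=\mu^{-1}\sum_j\langle f,S_\mu^{-j}\psi\rangle .$$
Separating the eigenspaces by (a) and taking $j=1$, we find
$$\lambda^{-1}(R_\lambda^+)^*=(\lambda+1)^{-1}R^-_{\lambda+1}\qquad(\lambda>0).\tag{20}$$

Let us now remove the exception. For $\varphi\in H_{1/2}$, put $\chi=R^-_{1/2}\varphi$ on $U_0$. Since $H_{-3/2}=0$, we have $S^{-2}_{1/2}\varphi=0$, which means $Y\chi=q\chi/2$. By (18), the function $q\chi/2=R^+_{-1/2}\chi$ is the restriction of an element of $H_{1/2}$. Using $Y\chi=q\chi/2$ again, we calculate
$$R^+_{1/2}(q\chi)=\tfrac12|\nabla q|^2\chi,\qquad R^-_{3/2}\big(|\nabla q|^2\chi\big)=0 .$$
By (20), $R^-_{3/2}$ is injective on the range of $R^+_{1/2}$. Hence $\chi=0$, and $R^-_\lambda$ maps $H_\lambda$ into $H_{\lambda-1}$ for every $\lambda$.

### Only the sphere supports the symmetry

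Define an operator $W$ on eigenfunctions by
$$W\varphi=-\lambda^{-1}(R^+_\lambda+R^-_\lambda)\varphi,\qquad\varphi\in H_\lambda .$$
It satisfies $W\varphi=q\varphi$ on $U_0$, and it is symmetric by (20).

To see that $W$ is bounded, let $r_\lambda$ be the norm of $R^-_{\lambda+1}R^+_\lambda$ on $H_\lambda$, with $r_\lambda=0$ off the spectrum. By (20), the norm of $R^+_{\lambda-1}R^-_\lambda$ on $H_\lambda$ is $r_{\lambda-1}$. So (18) gives $r_\lambda\le r_{\lambda-1}+\lambda\beta^2/2$, and hence $r_\lambda\le\beta^2\lambda(\lambda+1)/2$. By (20) again, $\|R^+_\lambda\|\le\beta\lambda$. The raising part of $W$ sends distinct eigenspaces into orthogonal ones, so it is bounded. The lowering part is its adjoint.

The addition formula for the cosine gives, on $U_0$,
$$\cos(tA)Wv=\cos t\;q\cos(tA)v+\sin t\;YA^{-1}\sin(tA)v.\tag{21}$$
This holds for eigenfunctions, and by continuity for all $v\in L^2(M)$.

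Let $B(x,r)\subset U_0$, and suppose that $v$ vanishes on $B(x,r+t_0)$. By finite propagation speed, the right side of (21) vanishes on $B(x,r)$ for $|t|<t_0$. By (b), $Wv$ vanishes on $B(x,r+t_0)$. Being self-adjoint, $W$ therefore commutes with the indicator function of every ball centered in $U_0$. By (c), it commutes with $C(M)$, and so it is multiplication by a function $Z$.

If $\varphi_0>0$ is the ground state of $L$, then $Z=W\varphi_0/\varphi_0$. Thus $Z$ is smooth, and it equals the nonconstant function $q$ on $U_0$. Since $W$ changes eigenvalues by $\pm1$, we have $[A,[A,Z]]=Z$ on all of $M$. Taking principal symbols,
$$\mathrm{Hess}\,Z=-Z\,g .$$
By Obata's theorem [18], a closed connected manifold with a nonconstant solution of this equation is the unit sphere, and the solution is a linear function.

It remains to find $V$. The operator $L_0=-\Delta+\nu^2$ has square root $\ell+\nu$ on harmonics of degree $\ell$, and multiplication by $Z$ changes $\ell$ by $\pm1$. Hence both $L$ and $L_0$ satisfy the last identity of (16) globally, with $\kappa=1$ and $q=Z$. Subtracting the two identities gives, for $p=V-\nu^2$,
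$$\nabla Z\cdot\nabla p=2Zp .$$
Therefore $p(\beta^2-Z^2)$ is constant along meridians. It vanishes at the poles, so $V=\nu^2$. By symmetry, $M'$ is also a round sphere, with $V'=\nu^2/r'^2$. This gives the required $\Phi$ and $c$.

On the unit sphere, the divergence of (13) gives $dq=dw$ throughout $U$. So $w-b$ satisfies the same Hessian equation as $Z$, and the two agree on $U_0$. Since $U$ is connected, $w=b+Z$ on $U$. As $b>\beta$, the metric $(b+Z)^{-2}g$ is a round metric on the whole sphere. The map $F$ is a local isometry from this metric to $g'$, so it extends to a global one. This extension is a conformal diffeomorphism from $(M,g)$ to $(M',g')$.

For the converse, note that (12) holds globally for constant rescalings. It also holds globally for Möbius maps of the exceptional sphere, where $G=\gamma_n|x-y|^{1-n}$ in terms of chordal distance [19]. In both cases $(f,h)\mapsto(w^{1/2}f,w^{-1/2}h)$ preserves supports and carries each $Q_\theta$ to $Q'_\theta$. By (3), the mutual information is preserved. This completes the proof of Theorem 1. $\square$

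## V. Conclusions

For ground states of free scalar fields, the question of [1] has an affirmative answer on every closed manifold of dimension at least two. One scalar field suffices, and it need only be examined in one small region. The local conformal factor, which is invisible in the leading short-distance entanglement, is fixed by the remaining data. In particular, non-isometric manifolds that no scalar, vector or tensor spectrum can tell apart are distinguished by the mutual information of a field of given positive mass, even if they are locally isometric.

A known mass also fixes the unit of length, since $V=V'=m^2>0$ forces $c=1$. For a conformally coupled field it fixes the gravitational redshift as well.

**Corollary.** *Consider static spacetimes $-N^2dt^2+h$ on $\mathbb R\times M$, with $M$ closed and connected. Let each carry a conformally coupled scalar field of the same mass $m>0$, with strictly positive squared mode frequencies. The ground-state mutual information in any open subset of a time slice determines the Lorentzian spacetime up to isometry.*

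*Proof.* Multiplying the field by $N^\nu$ is a local canonical transformation. It produces our model with
$$g=N^{-2}h,\qquad V=\tfrac{n-1}{4n}R_g+m^2N^2,$$
where $R_g$ is the scalar curvature. Theorem 1 gives $\Phi^*g'=c^2g$ and $N'\circ\Phi=N/c$. The map $(t,x)\mapsto(ct,\Phi(x))$ is then an isometry of the spacetimes. $\square$

## VI. Outlook

Theorem 1 is a uniqueness theorem for exact data. We have not estimated how many regions, or how many qudits in each, would be needed to recover a manifold to a given accuracy. The reliance on unique continuation suggests that distant geometry is expensive to recover from a single small region. Data spread over the whole manifold, like the sprinkled points of [1], may behave much better.

Closedness cannot simply be dropped. Stereographic projection identifies the local entanglement of the massless Minkowski vacuum with that of the exceptional sphere. It would be interesting to classify all such coincidences among complete manifolds.

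Mutual information also counts classical correlations, and we do not know whether a measure such as the negativity would suffice. Interacting fields and time-dependent spacetimes remain open as well. For free fields in static spacetimes, however, a quantum computer that reproduced the vacuum's mutual information exactly would thereby represent the geometry.
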